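\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\al}{\alpha}\newcommand{\bt}{\beta}\newcommand{\vf}{\varphi}
\newcommand{\pl}{\partial}\newcommand{\lm}{\lambda}\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}\newcommand{\nb}{\nabla}\newcommand{\MC}{{\mathbb C}}
\newcommand{\bv}{{\mathbf v}}\newcommand{\bw}{{\mathbf w}}
\newcommand{\bp}{{\mathbf p}}\newcommand{\bq}{{\mathbf q}}
\newcommand{\Ric}{\operatorname{Ric}}
\newtheorem{theorem}{Theorem}
\newtheorem*{cor}{Corollary}
\allowdisplaybreaks
\begin{document}
\title{Separation of variables for null geodesics in four-dimensional Einstein
spaces with two Killing vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We study the Einstein equations with cosmological constant for four-dimensional
metrics of any signature which have two commuting Killing vectors and are
conformal to a separable metric of type $[2,2,0]$. For these metrics, variables
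separate in the Hamilton--Jacobi equation for null geodesics. No ansatz for the
conformal factor, Petrov type, or behaviour at infinity is assumed. In the
nondegenerate case there are exactly three families of solutions, which we write
explicitly: the Pleba\'nski--Demia\'nski family and two half conformally flat
families. A Lorentzian solution, degenerate or not, belongs to the first family
unless it has constant curvature, a third commuting Killing vector, or a null
Killing vector.
\end{abstract}

%*******************************************************************************
The search for metrics whose geodesics can be found by separation of variables
goes back to St\"ackel \cite{St}. In four dimensions such metrics were
classified in \cite{BKM}, and Katanaev \cite{Ka} wrote them in canonical forms
together with their conservation laws. These forms contain arbitrary functions
of one variable, and the paper \cite{Ka} ends with the problem of determining
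the functions from the Einstein equations. The central case for general
relativity is the type $[2,2,0]$, with two Killing vectors and two quadratic
conservation laws \cite{BF}. It includes the Kerr solution.

Carter \cite{Ca} solved the Einstein equations for this type assuming, in
effect, that the matrices $k$ and $l$ in formula (\ref{g}) below have rank one.
The same assumption is made in \cite{AB}, where its removal is left open.
Lorentzian separable solutions were classified by Bagrov, Obukhov, and Shapovalov
\cite{BOS}. All this concerns geodesics of arbitrary energy. For light rays the
metric may be multiplied by an arbitrary function, and the Einstein equations no
longer reduce directly to ordinary differential equations. This conformal
problem was studied for the types with a coisotropic coordinate (see \cite{OO}).
For the general type $[2,2,0]$ it has not, to our knowledge, been solved. We
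solve it here for every signature, without the rank one assumption.

%*******************************************************************************
Consider the metric
\begin{equation}\label{g}
  g=H(\xi,\eta)\big[\epsilon_1d\xi^2+\epsilon_2d\eta^2
  +(K^{-1})_{\al\bt}d\vf^\al d\vf^\bt\big],\qquad K=k(\xi)+l(\eta),
\end{equation}
where $\al,\bt=1,2$, $\epsilon_{1,2}=\pm1$, $k$ and $l$ are arbitrary symmetric
$2\times2$ matrices, and $H\ne0$ is an arbitrary function. The Hamilton--Jacobi
equation
\begin{equation*}
  \epsilon_1W_\xi^2+\epsilon_2W_\eta^2+K^{\al\bt}W_\al W_\bt=2EH
\end{equation*}
separates for $E=0$:
\begin{equation*}
  W_\al=c_\al,\qquad \epsilon_1W_\xi^2=d-k^{\al\bt}c_\al c_\bt,\qquad
  \epsilon_2W_\eta^2=-d-l^{\al\bt}c_\al c_\bt.
\end{equation*}
If $H_{\xi\eta}=0$, it separates for all $E$, and (\ref{g}) is the canonical
metric of type $[2,2,0]_2$ of \cite{Ka}.

The metric is assumed to be analytic, and we work near a generic point. We
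complexify it and put $\epsilon_1=\epsilon_2=1$, so that all signatures are
treated at once. Two metrics are called {\em equivalent} if they are related by
separate changes of $\xi$ and of $\eta$ and a constant linear change of
$\vf^\al$. In particular, a constant factor in $K$ is inessential. We call
(\ref{g}) {\em nondegenerate} if the matrices $K$, $K_\xi$, $K_\eta$ are
linearly independent at a generic point.

Two of the three families of solutions have the form
\begin{equation}\label{gxy}
  g=\frac Q{L^2}\left[\frac{dx^2}X+\frac{dy^2}Y
  +(K^{-1})_{\al\bt}d\vf^\al d\vf^\bt\right],
\end{equation}
where $L=1-\ka xy$, $X=\sum_{i=0}^4a_ix^i$, $Y=\sum_{i=0}^4b_iy^i$,
\begin{equation}\label{Q}
  Q=q_0(1+4\ka xy+\ka^2x^2y^2)+(q_1x+r_1y)(1+\ka xy)+q_2x^2+r_2y^2,
\end{equation}
and the coefficients are related to the cosmological constant $\lm$ by
\begin{gather}
\begin{gathered}\label{five}
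  a_2+b_2=-2\lm q_0,\qquad a_3+\ka b_1=-\tfrac23\lm q_1,\qquad
  b_3+\ka a_1=-\tfrac23\lm r_1,\\
  a_4+\ka^2b_0=-\tfrac13\lm q_2,\qquad b_4+\ka^2a_0=-\tfrac13\lm r_2,
\end{gathered}\\
  q_0(a_2-b_2)=q_1a_1-2q_2a_0-r_1b_1+2r_2b_0.\label{six}
\end{gather}
We also need
\begin{equation*}
  A=Q_y^2-2QQ_{yy},\quad B=Q_x^2-2QQ_{xx},\quad C=QQ_{xy}-Q_xQ_y,\quad
  D=\frac{AB-C^2}{QL^2}.
\end{equation*}
Here $A=A(x)$, $B=B(y)$, and $D$ will be shown to be constant. The symbol
$\bv\wedge\bw$ denotes the determinant of two column vectors.

\begin{theorem}\label{T1}
A nondegenerate metric (\ref{g}) satisfies $\Ric=\lm g$ if and only if it is
equivalent to a metric of one of the following three types.
\end{theorem}

1) {\bf Pleba\'nski--Demia\'nski type.} The metric is (\ref{gxy}) with $D=0$ and
\begin{equation}\label{K1}
  K=\frac{\bv\bv^T}X+\frac{\bw\bw^T}Y,\qquad
  \bv\wedge\bw=Q,\quad(\bv\wedge\bv')^2=A,\quad(\bw\wedge\bw')^2=B,
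\end{equation}
where $\bv(x)$ and $\bw(y)$ are vector polynomials of degree at most two. The
separated equations are
\begin{equation*}
  XW_x^2=d-(\bv^\al c_\al)^2/X,\qquad YW_y^2=-d-(\bw^\al c_\al)^2/Y.
\end{equation*}
Each half of the Weyl tensor is of type D or zero. The choice $Q=x^2+y^2$,
$\bv=e^{i\pi/4}(x^2,1)$, $\bw=e^{-i\pi/4}(-y^2,1)$ gives the usual form of the
Pleba\'nski--Demia\'nski metric \cite{PD} for $\ka=1$ and of the Carter metric
for $\ka=0$.

2) {\bf Half conformally flat type.} The metric is (\ref{gxy}) with $D\ne0$ and
$q_0=a_0=1$. Put
\begin{equation*}
  \tilde a=q_1a_0-\tfrac12a_1,\quad\tilde b=r_1b_0-\tfrac12b_1,\quad
  \psi=\tfrac23\lm-q_1\tilde a-r_1\tilde b+2q_2a_0+2r_2b_0.
\end{equation*}
Let $A_0,B_0,C_0$ be the values of $A,B,C$ at $x=y=0$, so that
$D=A_0B_0-C_0^2$. Fix a factorization
$B_0\tilde a^2-2C_0\tilde a\tilde b+A_0\tilde b^2=\ell_1\ell_2$ into linear forms
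in $\tilde a,\tilde b$, and impose one more condition:
\begin{equation}\label{N}
  {\cal N}:=\psi^2-\ell_1\ell_2-Da_0b_0=0.
\end{equation}
For fixed $Q$ and $L$, the entries of the matrix
\begin{equation*}
  S=\begin{pmatrix}\ell_1&\psi\\ \psi&\ell_2\end{pmatrix}
\end{equation*}
are then free parameters. They determine $b_0=-\det S/D$, then $a_1$, $b_1$,
$\lm$, and, by (\ref{five}) and (\ref{six}), all other coefficients of $X$ and
$Y$. The matrix $K$ is a gradient with respect to these parameters:
\begin{equation}\label{K2}
  K^{\al\bt}dS_{\al\bt}=d_S\ln X-d_S\ln Y,
\end{equation}
where the differential $d_S$ is taken at fixed $x$ and $y$. The two terms are
$k$ and $l$. One half of the Weyl tensor vanishes, and the other is algebraically
general.

For example, $\ka=0$, $Q=1+x^2-y^2$, and $S=0$ give $\lm=-3$, $X=(1+x^2)^2$,
$Y=y^2(4-y^2)$ and, up to a constant factor,
\begin{equation}\label{ex}
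  K=\begin{pmatrix}y/Y-x/X&m\\ m&y/Y+x/X\end{pmatrix},\qquad
  m=\frac{3x^2+x^4}{2X}-\frac{3y^2-y^4}{2Y}.
\end{equation}
Near $x=y=1$ this metric is nondegenerate and positive definite.

3) {\bf Half flat type.} Here $\lm=0$ and
\begin{equation}\label{K3}
  H=\bp\wedge\bq,\qquad K=\bp\bq^T+\bq\bp^T,\qquad\bp''=\nu\bp,\quad\bq''=\nu\bq,
\end{equation}
where $\bp=\bp(\xi+i\eta)$, $\bq=\bq(\xi-i\eta)$, and $\nu\ne0$ is a constant.
Both $H$ and $K$ are linear combinations of $e^{\pm2\sqrt\nu\,\xi}$ and
$e^{\pm2i\sqrt\nu\,\eta}$, so variables separate for all energies. One half of
the Weyl tensor vanishes.

For types 1 and 2 we have $H_{xy}=6\ka H/L^2$. Hence the nondegenerate Einstein
metrics of the class $[2,2,0]_2$ itself are those of type 3 and those of types 1
and 2 with $\ka=0$. The degenerate metrics, which include the static ones, are
covered by the second theorem.

\begin{theorem}\label{T2}
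A degenerate Einstein metric (\ref{g}) is of type 1, or has constant curvature,
or has a third Killing vector tangent to the $(\xi,\eta)$ surfaces and commuting
with $\pl/\pl\vf^\al$, or has a null Killing vector which is a constant
combination of $\pl/\pl\vf^\al$.
\end{theorem}

\begin{cor}
A nondegenerate Lorentzian Einstein metric (\ref{g}) is of
Pleba\'nski--Demia\'nski type. An algebraically general Lorentzian Einstein metric
(\ref{g}) has three commuting Killing vectors.
\end{cor}

%*******************************************************************************
The proof takes seven steps. Its main point is a conservation law obtained in
step b).

a) {\bf Einstein equations.} Put
\begin{equation*}
  U=\sqrt{\det K}=e^u,\qquad H=U/F^2,\qquad F=e^f,\qquad n=K/U.
\end{equation*}
Let $\langle\,,\rangle$ be the scalar product of symmetric matrices for which
$\langle M,M\rangle=\det M$. Then $n$ maps the $(\xi,\eta)$ surface to the unit
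sphere. We have $g=h+G$, where $h=Hdz^+dz^-$, $z^\pm=\xi\pm i\eta$,
$G=\rho\,n^{-1}$, and $\rho=F^{-2}$. The Ricci tensor is block diagonal:
\begin{equation*}
\begin{split}
  \Ric_{ij}&=\Ric(h)_{ij}-\nb^h_i\nb^h_j\ln\rho
  -\tfrac14\operatorname{tr}(G^{-1}G_iG^{-1}G_j),\\
  \Ric^\al{}_\bt&=-\tfrac1{2\rho}h^{ij}\nb^h_i(\rho\,G^{-1}G_j)^\al{}_\bt.
\end{split}
\end{equation*}
Subscripts $\pm$ denote derivatives with respect to $z^\pm$. In the tangent plane
of the sphere we use a null frame, with
$\langle(a,\bar a),(b,\bar b)\rangle=2(a\bar b+\bar ab)$. The bar is only a label
and does not mean complex conjugation. Write $n_+=(s,\bar t)$, $n_-=(t,\bar s)$,
let $\nb$ be the connection of the sphere, and define
\begin{gather*}
  \Omega=f_+f_-+\tfrac1{12}\lm H,\qquad\Phi=s\bar s+\Omega,\qquad
  \Psi=t\bar t+\Omega,\\
  \si=\nb_+s-u_+s,\quad\bar\si=\nb_-\bar s-u_-\bar s,\quad
  \tau=\nb_-t-u_-t,\quad\bar\tau=\nb_+\bar t-u_+\bar t.
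\end{gather*}
On unbarred components, $[\nb_+,\nb_-]=2(\Phi-\Psi)$. Nondegeneracy means
$\Phi\ne\Psi$. There are two symmetries of the notation:

(I) exchange $+$ with $-$, and barred letters with unbarred ones;

(II) exchange $s\leftrightarrow\bar t$, $t\leftrightarrow\bar s$,
$\si\leftrightarrow\bar\tau$, $\tau\leftrightarrow\bar\si$,
$\Phi\leftrightarrow\Psi$.

\noindent
Every general identity below is used together with its images under (I) and (II).
The equation $\Ric=\lm g$ becomes
\begin{gather}
  f_{++}=u_+f_+-f_+^2-s\bar t,\qquad f_{+-}=3\Omega-f_+f_-,\qquad
  u_{+-}=\Phi+\Psi+4\Omega,\label{E1}\\
  \nb_-s=\nb_+t=f_+t+f_-s.\label{E2}
\end{gather}
Equation (\ref{E2}) is the tracefree part of the $\al\bt$ block, and (\ref{E1}) is
the rest. If (\ref{E1}) holds, the contracted Bianchi identity says that this
tracefree part is orthogonal to $n_+$ and $n_-$. Thus {\em for nondegenerate
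metrics (\ref{E1}) implies (\ref{E2})}. Differentiating the definitions, we get
\begin{equation}\label{Bi}
\begin{gathered}
  \Omega_+=(u_++f_+)\Omega-f_-s\bar t,\qquad
  \Phi_+=(u_++f_+)\Phi+\bar s\si,\\
  \nb_-\si=f_-\si-3s\Phi.
\end{gathered}
\end{equation}

These quantities describe the Weyl tensor. Take a null tetrad formed by $\pl_\pm$
and the null directions of $G$. The odd Newman--Penrose components \cite{NP}
vanish because of the isometry $\vf^\al\mapsto-\vf^\al$. The even ones are read
off from the Gauss curvature of $h$ and from
$R_{i\al j\bt}=(-\frac12\nb^h_i\nb^h_jG+\frac14G_jG^{-1}G_i)_{\al\bt}$. With a
suitable normalization of the tetrad, they are proportional to
$(\si,\Phi,-\bar\si)$ for one half of the Weyl tensor and to
$(\tau,\Psi,-\bar\tau)$ for the other. The last two equations (\ref{Bi}) are their
Bianchi identities. The first half is of type D if $\si\bar\si=-9\Phi^2\ne0$, and
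it is algebraically general exactly when $\si\bar\si(\si\bar\si+9\Phi^2)\ne0$.

b) {\bf A conservation law.} Separability means $K_{\xi\eta}=0$, that is,
$K_{++}=K_{--}$. The parts of this equation normal and tangent to the sphere give
\begin{gather}
  5v:=\frac{U_{++}}U+4t\bar s-u_+f_+-u_-f_-
  =\frac{U_{--}}U+4s\bar t-u_+f_+-u_-f_-,\label{v}\\
  \si-\tau=3(u_-t-u_+s).\label{st}
\end{gather}
The function $v$ is invariant under (I) and (II). By (\ref{E1})--(\ref{v}),
\begin{equation}\label{aux}
\begin{split}
  (U_{++}/U)_-&=(3u_++f_+)u_{+-}+\bar s\si+t\bar\tau-4f_-s\bar t,\\
  (t\bar s)_-&=\bar s\tau+t\bar\si+2u_-t\bar s,\\
  (s\bar t)_-&=f_+(s\bar s+t\bar t)+2f_-s\bar t,\\
  (u_+f_++u_-f_-)_-&=f_+u_{+-}+3u_+\Omega-u_-t\bar s+f_-(5v-4s\bar t).
\end{split}
\end{equation}
Differentiate (\ref{v}) and eliminate $\tau$ and $\bar\tau$ by (\ref{st}). The
result is
\begin{equation}\label{Z}
  Z:=v_-+f_-v=\bar s\si+t\bar\si+3u_+\Phi.
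\end{equation}
We write $\bar Z=v_++f_+v$ for its image under (I). By (\ref{st}),
\begin{equation}\label{Z2}
  \bar s\tau+t\bar\si=Z-3u_+\Omega-3u_-t\bar s.
\end{equation}
Next apply $\nb_+$ to (\ref{st}), using $\nb_+\tau=f_+\tau-3t\Psi$ and (\ref{v}):
\begin{equation}\label{ds}
  \nb_+\si=(f_+-3u_+)\si+15(t\Phi-sv).
\end{equation}
Both derivatives of $\si$ are now known, and they give
\begin{equation*}
  [\nb_+,\nb_-]\si=(3\Psi+2\Phi)\si-5\Phi\tau+15v(tf_+-sf_-).
\end{equation*}
This must equal $2(\Phi-\Psi)\si$. Therefore
\begin{equation}\label{star}
  \Phi\tau-\Psi\si=3v(tf_+-sf_-).
\end{equation}
Multiply (\ref{Z}) by $\Psi$, multiply its image under (II) by $\Phi$, and
subtract:
\begin{equation*}
  (\Phi-\Psi)Z=\bar s(\Phi\tau-\Psi\si)+t(\Phi\bar\tau-\Psi\bar\si)
  =-3(\Phi-\Psi)f_-v.
\end{equation*}
Hence $v_\pm=-4f_\pm v$, so that {\em $vF^4$ is constant for every nondegenerate
solution}.

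We record three more identities. The first two follow by differentiating
(\ref{Z}) with the help of (\ref{Bi}) and (\ref{ds}). The third follows from
(\ref{aux}) and (\ref{Z2}), where
$\Theta:=(F_{++}+F_{--})/F=u_+f_++u_-f_--s\bar t-t\bar s$:
\begin{align}
  Z_-&=(u_-+f_-)Z+2(\tau\bar\si+9\Phi\Psi)-15t\bar sv,\label{Zm}\\
  Z_+&=2f_+Z+f_-\bar Z+15\Omega v,\label{Zp}\\
  \Theta_-&=6\Omega_++4f_-v-v_-.\label{Th}
\end{align}

c) {\bf Nondegenerate solutions with $v\ne0$.} Here $Z=-3f_-v$. Equations
(\ref{Zp}) and (\ref{Zm}) reduce to $\Omega=f_+f_-$, that is, $\lm=0$, and to
\begin{equation}\label{T}
  T:=\tau\bar\si+9\Phi\Psi=9v(t\bar s+f_-^2).
\end{equation}
From (\ref{Bi}) and (\ref{ds}),
\begin{equation*}
  T_-=(2f_--6u_-)\tau\bar\si+18(u_-+f_-)\Phi\Psi
  +24(s\bar\si\Psi+\bar t\tau\Phi)-15v(\bar s\tau+t\bar\si),
\end{equation*}
while (\ref{Z}) and (\ref{star}) give
$s\bar\si\Psi+\bar t\tau\Phi=-3u_-\Phi\Psi-3vf_-(f_+^2+s\bar t)$. Together with
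(\ref{Z2}), this yields
\begin{equation*}
  T_-=(2f_--6u_-)T-72vf_-(f_+^2+s\bar t)+45v(f_-v+u_+\Omega+u_-t\bar s).
\end{equation*}
Differentiating the right hand side of (\ref{T}) instead, we find
\begin{equation*}
  T_-=-4f_-T+9v(2f_-f_{--}-3f_-v-3u_+\Omega-u_-t\bar s).
\end{equation*}
Compare the two expressions, removing $t\bar s$ and $s\bar t$ by (\ref{E1}). We
obtain
\begin{equation*}
  f_-(v+f_{++}-f_{--})=0,\qquad f_+(v+f_{--}-f_{++})=0,
\end{equation*}
the second equation being the image of the first under (I). If $f_+f_-\ne0$, then
$v=0$, which is excluded. If $f_+=0\ne f_-$, then $v=f_{--}$, $\Omega=0$, and
$\Theta=v+f_-^2$, so (\ref{Th}) gives $f_-v=0$, which is also excluded. The case
$f_-=0\ne f_+$ is symmetric. Thus $f$ and $v$ are constant.

Now $s\bar t=t\bar s=0$ and $s\bar s\ne t\bar t$. By (II) we may take
$t=\bar t=0$. Then $\tau=\bar\tau=\Psi=0$, and (\ref{v}), (\ref{st}) give
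$K_{++}=K_{--}=5vK$. Factor the matrix as $K=w(\bp\bq^T+\bq\bp^T)$ with
$\bp=(1,a)$ and $\bq=(1,b)$. The metric of the sphere is $4\,da\,db/(a-b)^2$. The
vectors $n_\pm$ are null and independent, so we may take $a=a(z^+)$ and
$b=b(z^-)$. Then $(w\bp)_{++}=5vw\bp$ and $(w\bq)_{--}=5vw\bq$. The Wronskian
$w^2a'$ does not depend on $z^+$, and $w^2b'$ does not depend on $z^-$. Hence $w$
is a constant multiple of $(a'b')^{-1/2}$. Absorbing it into $\bp$ and $\bq$, we
arrive at (\ref{K3}) with $\nu=5v$.

Conversely, for (\ref{K3}) the function $f$ is constant, the vectors $n_\pm$ are
null, and $u_{+-}=a'b'/(a-b)^2=\frac12\langle n_+,n_-\rangle$. So (\ref{E1}) holds
with $\lm=0$.

d) {\bf The alternative for $v=0$.} Suppose that $v=0$ and that $\Phi$, $\Psi$ do
not both vanish. Nondegeneracy is not assumed in this step or the next. By (II),
let $\Psi\ne0$, and put $\mu=\tau/\Psi$, $\bar\mu=\bar\tau/\Psi$. Equations
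(\ref{star}), (\ref{Z}), and (\ref{Zm}) give
\begin{equation}\label{mu}
  \si=\Phi\mu,\qquad\bar s\mu+t\bar\mu=-3u_+,\qquad\Phi(\mu\bar\mu+9)=0,
\end{equation}
and then (\ref{Bi}) and (\ref{ds}) give
\begin{equation}\label{dmu}
  \nb_+\mu=-u_+\mu-t(\mu\bar\mu+3),\qquad\nb_-\mu=-u_-\mu+s(\mu\bar\mu+15).
\end{equation}
The images of these equations under (I) hold as well.

Let $\mu\bar\mu=-9$. Then each half of the Weyl tensor is of type D or zero. The
tangent vector $N=\frac16U(\mu,\bar\mu)$ satisfies $\langle N,N\rangle=-U^2$,
$\nb_\pm N=Un_\mp$, and $\langle N,n_\pm\rangle=-U_\mp$. Therefore its ordinary
derivatives are $N_\pm=K_\mp$. It follows that $K+N$ depends only on $\xi$ and
$K-N$ only on $\eta$. Both have zero determinant. Hence {\em $k$ and $l$ can be
chosen of rank one}.

Let $\mu\bar\mu\ne-9$. Then $\Phi=\si=\bar\si=0$, so the metric is nondegenerate
and half conformally flat. If $\mu$ vanished identically, (\ref{dmu}) would give
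$s=t=0$ and $\Phi=\Psi$. The same applies to $\bar\mu$. So the other half of the
Weyl tensor is algebraically general.

e) {\bf Integration for $v=0$.} Put $V_1=F_{\xi\xi}/F=6\Omega+\Theta$ and
$V_2=F_{\eta\eta}/F=6\Omega-\Theta$. By (\ref{Th}), $V_1=V_1(\xi)$ and
$V_2=V_2(\eta)$. Introduce the components of the metric induced by $n$:
\begin{equation}\label{gam}
  \gamma_{\xi\xi}=\frac{\det K_\xi}{U^2}-u_\xi^2,\qquad
  \gamma_{\eta\eta}=\frac{\det K_\eta}{U^2}-u_\eta^2,\qquad
  \gamma_{\xi\eta}=\frac{U_{\xi\eta}}U.
\end{equation}
They satisfy $\gamma_{\xi\xi}+\gamma_{\eta\eta}=8(s\bar s+t\bar t)$ and
$\gamma_{\xi\xi}-\gamma_{\eta\eta}=8(s\bar t+t\bar s)$. With these relations,
equations (\ref{E1}) and $v=0$ are equivalent to
\begin{equation}\label{real}
\begin{gathered}
  4UF_{\xi\eta}-2U_\xi F_\eta-2U_\eta F_\xi+U_{\xi\eta}F=0,\qquad
  \lm H=V_1+V_2-3f_\xi^2-3f_\eta^2,\\
  U_{\xi\xi}/U+2u_\xi f_\xi-4V_1=U_{\eta\eta}/U+2u_\eta f_\eta-4V_2,\\
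  \det K_\eta=2UU_{\xi\xi}-U_\xi^2-4V_1U^2,\qquad
  \det K_\xi=2UU_{\eta\eta}-U_\eta^2-4V_2U^2.
\end{gathered}
\end{equation}
Let $x$ be the ratio of two solutions of $w_{\xi\xi}=V_1w$ with unit Wronskian,
and put $X=x_\xi^2$. The solutions are then $X^{-1/4}$ and $xX^{-1/4}$. Define $y$
and $Y$ in the same way from $V_2$. Then $F=L(XY)^{-1/4}$, where $L$ has degree at
most one in each of $x$ and $y$. Define $Q$ by $U=Q(XY)^{-1/2}$. The metric takes
the form (\ref{gxy}), and the last line of (\ref{real}) becomes
\begin{equation}\label{dets}
  \det K=\frac{Q^2}{XY},\qquad\det K_x=-\frac A{X^2},\qquad
  \det K_y=-\frac B{Y^2}.
\end{equation}
Since $K_y$ does not depend on $x$, we have $B_x=-2QQ_{xxx}=0$. Likewise
$Q_{yyy}=0$. The other three equations (\ref{real}) become
\begin{gather}
  4QL_{xy}-2Q_xL_y-2Q_yL_x+Q_{xy}L=0,\label{P1}\\
  -4\lm Q=X''L^2-6X'LL_x+12XL_x^2+Y''L^2-6Y'LL_y+12YL_y^2,\label{P2}\\
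  XQ_{xx}-X'Q_x+\tfrac12X''Q+(2XQ_x-X'Q)L_x/L
  =(x\leftrightarrow y,\ X\leftrightarrow Y).\label{P3}
\end{gather}
Applying $\pl_x^3$ to (\ref{P2}), we get $X^{(5)}L^2=0$. So $X$ is a polynomial of
degree at most four, and so is $Y$.

A change of the bases of solutions acts on $x$ and $y$ by independent unimodular
M\"obius transformations, and on $L$, $Q$, and $X,Y$ as on binary forms of degrees
1, 2, and 4. We may also multiply $Q,X,Y$ by a common constant. These operations
preserve (\ref{dets})--(\ref{P3}). They move any point with $LQXY\ne0$ to $x=y=0$
and make $L=1-\ka xy$, $q_0=a_0=1$. In particular, an invariant identity needs to
be checked only at the origin.

For $L=1-\ka xy$, comparison of coefficients shows that (\ref{P1}) is equivalent
to (\ref{Q}), that (\ref{P2}) is equivalent to (\ref{five}), and that (\ref{P3})
at the origin is (\ref{six}). Recall the invariants of a quartic,
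\begin{equation*}
\begin{split}
  I(X)&=12a_0a_4-3a_1a_3+a_2^2,\\
  J(X)&=72a_0a_2a_4+9a_1a_2a_3-27a_0a_3^2-27a_1^2a_4-2a_2^3.
\end{split}
\end{equation*}
By (\ref{five}), $I(X)-I(Y)$ equals $-2\lm$ times the difference of the two sides
of (\ref{six}). So this difference is M\"obius invariant for $\lm\ne0$ and, by
continuity, for $\lm=0$. Hence (\ref{six}) implies (\ref{P3}) everywhere.
Similarly, $\ka D(0,0)$ equals $-4$ times the determinant of the coefficient
matrix of $Q$. This determinant and $\ka$ are M\"obius invariants. So $D$ is
constant for $\ka\ne0$ and, by continuity, for $\ka=0$.

The constant $D$ decides the alternative of step d). Indeed,
$16(\Phi-\Psi)^2=\det\gamma$, and (\ref{st}) gives
$(\Phi-\Psi)\mu=3(u_-t-u_+s)$. Hence
\begin{equation*}
\begin{split}
  \tfrac19(\mu\bar\mu+9)\det\gamma&=\det\gamma+u_\eta^2\gamma_{\xi\xi}
  +2u_\xi u_\eta\gamma_{\xi\eta}+u_\xi^2\gamma_{\eta\eta}\\
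  &=\frac{\det K_\xi\det K_\eta}{U^4}-u_{\xi\eta}^2=\frac{XYL^2}{Q^3}D.
\end{split}
\end{equation*}
The second case of step d) is nondegenerate, so $\mu\bar\mu=-9$ exactly when
$D=0$.

If $D=0$, then $k$ and $l$ have rank one, and (\ref{dets}) turns into (\ref{K1}).
It remains to see that $\bv$ is a polynomial of degree at most two, the argument
for $\bw$ being the same. If $\bw\wedge\bw'\ne0$, this follows from
$\bv\wedge\bw=Q$ at two values of $y$. Otherwise take $\bw=(0,w_2)$ and
$\bv=(v_1,v_2)$, so that $Q=v_1w_2$. Then $B=0$ says that $v_1$ is the square of a
polynomial of degree at most one. The equation $(\bv\wedge\bv')^2=A$ gives
$(v_2/v_1)'=\mathrm{const}/v_1$, so $v_2$ has degree at most two. Conversely,
every metric of type 1 satisfies (\ref{dets})--(\ref{P3}), and hence (\ref{E1}).

f) {\bf The case $D\ne0$.} Let $q_0=1$. At the origin,
$u_\xi=\tilde a/\sqrt{a_0}$ and $f_\xi=-a_1/(4\sqrt{a_0})$, and similarly for
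$\eta$. By (\ref{gam}) and (\ref{dets}),
\begin{equation*}
  \gamma_{\xi\xi}=-A_0b_0-\frac{\tilde a^2}{a_0},\qquad
  \gamma_{\eta\eta}=-B_0a_0-\frac{\tilde b^2}{b_0},\qquad
  \gamma_{\xi\eta}=\frac{C_0a_0b_0+\tilde a\tilde b}{\sqrt{a_0b_0}}.
\end{equation*}
Therefore, at the origin,
\begin{equation*}
\begin{split}
  4(\Phi+\Psi)&=\tfrac23\lm+2f_\xi^2+2f_\eta^2
  +\tfrac12(\gamma_{\xi\xi}+\gamma_{\eta\eta})=\psi,\\
  16(\Phi-\Psi)^2&=\det\gamma=Da_0b_0+\ell_1\ell_2.
\end{split}
\end{equation*}
So ${\cal N}=64\Phi\Psi$, and condition (\ref{N}) is necessary.

To construct $K$, fix $Q$ and $L$, and let ${\cal E}$ be the vector space of all
triples $(X,Y,\lm)$ satisfying (\ref{five}) and (\ref{six}). It has linear
coordinates $a_0,b_0,\tilde a,\tilde b,\psi$, and ${\cal N}$ is a nondegenerate
quadratic form on it. Substitution of (\ref{five}) and (\ref{six}) gives
\begin{multline*}
  J(X)+J(Y)=\lm\big[12\lm\psi-4\lm^2-18(a_2-b_2)(q_2a_0-r_2b_0)
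  +144\ka^2a_0b_0\\
  +9(q_2a_1^2+2\ka a_1b_1+r_2b_1^2)-36\ka(q_1a_0b_1+r_1a_1b_0)\big]=9\lm{\cal N}.
\end{multline*}
Both $J$ and $D$ are M\"obius invariant, and both are cubic under the common
scaling of $Q,X,Y$. Thus the form ${\cal N}/D$ does not depend on which point is
taken as the origin.

Let $e=(X,Y,\lm)\in{\cal E}$ satisfy (\ref{N}). For each $x,y$ consider the linear
function
\begin{equation*}
  \hat K:\ (\delta X,\delta Y,\delta\lm)\mapsto\delta X/X-\delta Y/Y
\end{equation*}
on ${\cal E}$. It annihilates $e$, and so do $\hat K_x$ and $\hat K_y$. These
functions therefore descend to $e^\perp/\MC e$. This quotient is the tangent space
of the section $a_0=1$ of the cone ${\cal N}=0$. On it ${\cal N}=-\det dS$, and
$\hat K$ becomes the matrix $K$ of (\ref{K2}). Consequently, the squares of
$\hat K$, $\hat K_x$, $\hat K_y$ in the form dual to ${\cal N}/D$ equal $-4D$
times the determinants of $K$, $K_x$, $K_y$.

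We may compute these squares after moving the point $(x,y)$ to the origin. In the
dual form, $a_0$ and $b_0$ are null, have scalar product $-2$, and are orthogonal
to $\tilde a$ and $\tilde b$. The squares of $\tilde a$ and $\tilde b$ are $-A_0$
and $-B_0$. At the origin $\hat K=\delta a_0/a_0-\delta b_0/b_0$. Also
$\hat K_x=-2\delta\tilde a/a_0$ modulo $\delta a_0$, and
$\hat K_y=2\delta\tilde b/b_0$ modulo $\delta b_0$. The three squares are
therefore
\begin{equation*}
  \frac4{a_0b_0},\qquad-\frac{4A_0}{a_0^2},\qquad-\frac{4B_0}{b_0^2}.
\end{equation*}
This says that $\sqrt{-D}\,K$ satisfies (\ref{dets}). So every metric of type 2
satisfies (\ref{E1}), and it is an Einstein metric if it is nondegenerate.

Finally, take any solution with $v=0$ and $D\ne0$. Its map $n$ induces the same
nondegenerate metric (\ref{gam}) as the map just constructed from the same
$L,Q,X,Y$. The two maps thus differ by an isometry of the sphere. Every element of
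$O(3,\MC)$ has the form $K\mapsto MKM^T$ with $\det M=\pm1$, so the two metrics
are equivalent. Theorem \ref{T1} is proved.

g) {\bf Degenerate solutions.} Here $n$ is constant or $n=n(w)$ for one function
$w$. In the second case, $K_{++}=K_{--}$ and (\ref{E2}) show that
$(w_+^2-w_-^2)n''$ and $w_+w_-n''$ lie in the span of $n$ and $n'$. So all values
of $K$ lie in a fixed plane. If this plane is tangent to the cone $\det=0$, then
$K^{\al\bt}c_\al c_\bt=0$ for a constant covector $c$, and the Killing vector
annihilated by $c$ is null. In all other cases we may take
$K=U\operatorname{diag}(e^\chi,e^{-\chi})$. In a parallel frame,
$s=\bar t=\frac i2\chi_+$ and $t=\bar s=\frac i2\chi_-$. Then $\Phi=\Psi$,
$\tau=\bar\si$, $\bar\tau=\si$, and
\begin{equation}\label{stat}
\begin{gathered}
  f_{++}+f_+^2=u_+f_++\tfrac14\chi_+^2,\qquad\chi_{+-}=f_+\chi_-+f_-\chi_+,\\
  6\Phi=u_{+-}-\chi_+\chi_-,\qquad\si-\tau=\tfrac34\chi_{\xi\eta}.
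\end{gathered}
\end{equation}

Suppose first that $df\wedge d\chi=0$. If $f$ is constant, then $\chi$ is constant
and $g$ is flat. Otherwise $\chi=\chi(f)$, and
$f_{\pm\pm}=(\ln H)_\pm f_\pm+(1+\frac14\chi'^2)f_\pm^2$. Hence a suitable
nonconstant function $w(f)$ satisfies $w_{\pm\pm}=(\ln H)_\pm w_\pm$. Its skew
gradient $H^{-1}(w_-\pl_+-w_+\pl_-)$ preserves $h$, $f$, and $\chi$. It is the
third Killing vector.

From now on let $df\wedge d\chi\ne0$. Then $\chi_+\chi_-\ne0$ by the second
equation (\ref{stat}). If $\Phi=0$, then (\ref{Bi}) gives $\si=\bar\si=0$, and the
curvature is constant. Let $\Phi\ne0$. We claim that $\chi_{\xi\eta}=0$. Granting
this, (\ref{star}) gives $v=0$, and steps d) and e) show that the metric is of
type 1.

Assume that $\chi_{\xi\eta}\ne0$. Then a diagonal entry of $K$, say
$K^{11}=a(\xi)-b(\eta)$, depends on both variables. Suppose that
$K^{22}=r(a)-r(b)$ with a rational function $r$, and that $K^{11}$ is expressed in
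the same way through $r(a)$ and $r(b)$. Then $r$ has degree one, and
$K^{11}/K^{22}$ is a product of a function of $\xi$ and a function of $\eta$,
contrary to the assumption. After exchanging the entries if necessary, we may
therefore assume that $K^{22}$ is not of the form $r(a)-r(b)$.

Let ${\cal K}_1$ and ${\cal K}_2$ be the fields of meromorphic germs in $\xi$ and
in $\eta$. Let ${\cal R}={\cal K}_1\otimes_\MC{\cal K}_2$, and let ${\cal F}$ be
its field of fractions. This field contains $u_\pm$ and $\chi_\pm$, and hence
$\Phi$ and $\si$. By (\ref{Bi}) it contains $f_\pm$, and hence $\lm H$. We shall
expand these functions near a zero of $K^{11}$, which need not lie in the original
chart.

The ring ${\cal R}/(a-b)={\cal K}_1\otimes_{\MC(a)}{\cal K}_2$ is reduced, and the
image of $K^{22}$ in it is nonzero. The ideal $(a-b)$ is stable under
$\delta=\pl_a+\pl_b$. A radical differential ideal is an intersection of prime
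differential ideals \cite{Kap}. So there is a $\delta$-stable prime
${\mathfrak p}$ containing $K^{11}$ but not $K^{22}$. Let ${\cal L}$ be the field
of fractions of ${\cal R}/{\mathfrak p}$, and consider the Taylor homomorphism
\begin{equation*}
  {\cal R}\to{\cal L}[[\varepsilon]],\qquad
  \phi\mapsto\sum_{j\ge0}\big(\pl_a^j\phi\bmod{\mathfrak p}\big)\varepsilon^j/j!.
\end{equation*}
Its kernel is a $\pl_a$-stable ideal. In a nonzero ideal of this kind, take a
shortest nonzero sum $\sum\phi_i\otimes\phi'_i$, normalized by $\phi_1=1$. Its
derivative is shorter and so vanishes. The sum then lies in ${\cal K}_2$ and is
invertible. Thus the kernel is zero, and
${\cal F}\subset{\cal L}((\varepsilon))$.

Under this embedding $K^{11}=\varepsilon$, the entry $K^{22}$ is a unit,
$\pl_a=\pl_\varepsilon$, and $\delta$ acts on the coefficients. Since
$\varepsilon_++\varepsilon_-=a'$ is a unit, we may assume by (I) that
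$\varepsilon_+$ is a unit. For every nonzero $\phi\in{\cal F}$,
\begin{equation}\label{res}
  \phi_+/\phi=m\,\varepsilon_+/\varepsilon+O(1),\qquad
  m=\operatorname{ord}\phi\in{\mathbb Z}.
\end{equation}
Both $u_+$ and $\chi_+$ equal $\varepsilon_+/(2\varepsilon)+O(1)$. The first
equation (\ref{stat}) excludes a multiple pole of $f_+$ and gives
\begin{equation*}
  f_+=\theta\,\varepsilon_+/\varepsilon+O(1),\qquad
  \theta^2-\theta=\tfrac12\theta+\tfrac1{16},\qquad
  \theta=\tfrac14(3\pm\sqrt{10}).
\end{equation*}
So $\theta$ is irrational. If $\lm\ne0$, then $H\in{\cal F}$, and
$H_+/H=u_+-2f_+$ contradicts (\ref{res}). If $\lm=0$, then $(f_-)_+=2f_+f_-$, and
(\ref{res}) forces $f_-=0$. But then $(\chi_-)_+=f_+\chi_-$ with $\chi_-\ne0$,
which again contradicts (\ref{res}). This proves the claim and Theorem \ref{T2}.

For a real metric, the additional Killing vectors in Theorem \ref{T2} can be taken
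real. In Lorentzian signature the two halves of the Weyl tensor are complex
conjugate. If one vanishes, then $\Phi=\Psi=0$, so types 2 and 3 cannot be both
Lorentzian and nondegenerate. In the case of a null Killing vector we have
$\bar s=\bar t=0$ up to (II). Then $\bar\si=\bar\tau=0$, and the Weyl tensor is
algebraically special. The Corollary follows.

%*******************************************************************************
The metrics of type 1 are well known \cite{Ca,PD,DKM}, and it is classical that
type D vacuum metrics have a quadratic integral for null geodesics \cite{WP}. The
Corollary is a converse to this fact for the class (\ref{g}). Binary forms were
used to describe such metrics in \cite{ACG}. Separable self-dual Ricci-flat
metrics, including metrics of type 3 and the two-centre metrics, were found in
\cite{GR,Va}. For static vacuum metrics and geodesics of arbitrary energy, a
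related nonexistence result is given in \cite{Ko}.

We do not claim that the metrics of type 2 are new as Einstein metrics. Riemannian
self-dual Einstein metrics with two commuting Killing vectors and $\lm\ne0$ are
described in general in \cite{CP}, and related explicit families appear in
\cite{CT,Ar}. We have not found in the literature the separability of the whole
family, formula (\ref{K2}), or the completeness of the list. Example (\ref{ex})
shows that Carter's rank one condition does not follow from the Einstein equations
in Riemannian signature, even for $\lm\ne0$ and for geodesics of all energies.

%*******************************************************************************
In general relativity, the result means that separability of light rays is a local
characterization of the Pleba\'nski--Demia\'nski family, apart from the cases of
special symmetry named in Theorem \ref{T2}. In particular, an algebraically general
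stationary axisymmetric vacuum solution without a third Killing vector cannot be
brought to the form (\ref{g}) in any coordinates. We have not enumerated the
separable coordinates in the exceptional cases of Theorem \ref{T2}, and we have not
treated the other types listed in \cite{Ka}. It would also be interesting to know
whether the conservation law of step b) has an analogue for the Einstein--Maxwell
equations.

\end{document}
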